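\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bB}{\mathcal B}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\hW}{\widehat W}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Conjugacy classes and descents for arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

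\begin{abstract}
A theorem of Gessel and Reutenauer identifies the distribution of the descent set over a conjugacy class of the symmetric group with a representation induced from a linear character of a centralizer. This theorem is extended to every conjugacy class, ordinary or twisted, of every finitely generated Coxeter group. The linear character is constructed uniformly, from the minimal finite parabolic subgroups normalized by an element and from a translation number. For finite Coxeter groups, consequences include a formula for the number of elements with given class and descent set, a description of the descent sets of the $k$-roots of the identity for all $k$, and an equidistribution theorem for the class of Coxeter elements.
\end{abstract}

\maketitle

\section{Introduction}

Counting permutations by descent set often amounts to computing a character of the symmetric group $\Sym_n$. A striking instance is the theorem of Gessel and Reutenauer~\cite{GR93}. Although conjugation does not respect descents, the distribution of the descent set over a conjugacy class is governed by a representation of $\Sym_n$. This is a higher Lie representation, which is induced from a linear character of the centralizer of an element of the class.

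Sets whose descents encode a character in this way were named \emph{fine sets} by Adin and Roichman~\cite{AR15}. Adin, Athanasiadis, Elizalde and Roichman~\cite{AAER} developed their theory for the hyperoctahedral group $B_n$. They asked for an extension to arbitrary Coxeter groups, including exceptional and infinite ones \cite[Problem~9.4]{AAER}. Two of the principal examples in $\Sym_n$, Knuth classes and sets of permutations of fixed length, have well understood counterparts in general, coming from Kazhdan--Lusztig theory and invariant theory. The situation for conjugacy classes has been different, since the arguments for $\Sym_n$ rest on cycles and necklaces.

The following cases were known. Reiner~\cite{Rei93} and Poirier~\cite{Poi98} treated $B_n$, using signed necklaces. For classes of involutions there are the representations of Kottwitz~\cite{Kot00} and Lusztig and Vogan~\cite{LV12}, which Lusztig~\cite{Lus12} extended to all Coxeter groups. The closest general result is due to Blessenohl, Hohlweg and Schocker~\cite{BHS05}. For a finite Coxeter group, they related the idempotents of the descent algebra to the descents in certain unions of conjugacy classes, one union for each conjugacy class of parabolic subgroups. These unions are coarser than conjugacy classes outside type $A$. In $E_8$, for instance, one of them consists of thirty classes.

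This paper proves a Gessel--Reutenauer theorem for each individual conjugacy class $C$ of each Coxeter system $(W,S)$ with $S$ finite. The main result (Theorem~\ref{thm:main}) produces a representation of $W$, induced from a linear character of a centralizer, whose natural basis $(v_x)_{x\in C}$ has the following property: \emph{for every $J\subseteq S$, the vectors $v_x$ for which $x$ has no descent in $J$ descend to a basis of the space of $W_J$-coinvariants.} We take this property as the definition of a fine set (Definition~\ref{def:fine}); for $\Sym_n$ it agrees with the original one. The theorem also covers classes twisted by diagram automorphisms.

A standardization argument, going back to B\'edard~\cite{Bed85}, reduces the theorem to finding one linear character of the centralizer of $c\in C$ which is trivial on certain subgroups and nontrivial on certain others. The construction of this character is the main new step. We isolate a finite family of parabolic subgroups, the \emph{atoms} of $c$, and attach to each a character which is blind to the action of all the others. These characters are multiplied together by the transfer, and a translation number is added if $c$ has infinite order. The classification of finite Coxeter groups enters only through a bound on the number of symmetries of a connected diagram.

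For finite $W$ we deduce a formula for the number of elements of $C$ with a given descent set, and the existence of a $W$-graph on $C$ whose labels are the descent sets (Corollary~\ref{cor:main}). Further applications extend to all finite types the theorem of Roichman~\cite{Roi14} on $k$-roots of the identity and the Gessel--Reutenauer count of long cycles. The characters are given explicitly for $B_n$ and $D_n$. One limitation should be stated at once. We use ordinary descent sets, which outside type $A$ do not determine a character. Thus we do not extend to all types the uniqueness statement which \cite{AAER} obtains for $B_n$ from signed descent sets.

Section~\ref{sec:back} collects the necessary facts on Coxeter groups. The main results are formulated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Sections~\ref{sec:roots}--\ref{sec:inf} treat roots of the identity, regular elements, classical Weyl groups and infinite groups. Some questions are raised in Section~\ref{sec:rem}.

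\section{Background and notation}
\label{sec:back}

General references for this section are \cite[Chapters~2--3]{AB08} and \cite{Dav08}. Throughout, $(W,S)$ is a Coxeter system with $S$ finite and identity element $e$. Representations are over $\CC$.

\subsection{Roots, descents and classes}

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ and root system $\Phi=\Phi^+\sqcup\Phi^-$. The group $\Aut(W,S)$ of diagram automorphisms permutes the simple roots, so $\hW:=W\rtimes\Aut(W,S)$ acts on $V$ and $\Phi$. The \emph{length} $\ell(x)$ of $x\in\hW$ is the (finite) number of positive roots which $x$ makes negative, and its \emph{descent set} is
\[
\Des(x)=\{s\in S:\ x\alpha_s\in\Phi^-\}.
\]
A \emph{class} is an orbit of $W$ acting on $\hW$ by conjugation. The classes contained in $W$ are its conjugacy classes and the others are its twisted conjugacy classes. For a subgroup $Q\subseteq W$ we write $Z_Q(x)=\{z\in Q: zx=xz\}$, and we set $Z(x)=Z_W(x)$.

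\subsection{Faces and parabolic subgroups}
\label{subsec:faces}

For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. Its conjugates are the \emph{parabolic subgroups} of rank $|J|$. A parabolic subgroup $P$ is a Coxeter group with root system $\Phi_P\subseteq\Phi$, whose span we denote by $V_P$. We write $\Phi_J$ for $\Phi_{W_J}$. The parabolic subgroups of $P$ are those of $W$ contained in $P$, and the proper ones have smaller rank.

A \emph{face} is a function $F:\Phi\to\{1,0,-1\}$ which records the signs of the roots at some point of the Tits cone. The group $\hW$ acts on faces by $(xF)(\alpha)=F(x^{-1}\alpha)$. A \emph{chamber} is a face which vanishes nowhere. The \emph{product} $FG$ of two faces equals $F$ where $F$ is nonzero, and equals $G$ elsewhere. We use the following standard facts; see \cite[Sections~2.6 and~3.6]{AB08} and \cite[Appendix~D]{Dav08}.

\begin{itemize}
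\item[(F1)] $W$ acts simply transitively on chambers. Two chambers differ on finitely many roots. For each $N$, finitely many chambers differ from a given one on at most $N$ roots.
\item[(F2)] The stabilizers of faces in $W$ are the parabolic subgroups. If $F$ has stabilizer $P$, then $\Phi_P=F^{-1}(0)$. The product $FG$ is a face, whose stabilizer is the intersection of those of $F$ and $G$.
\item[(F3)] Let $F$ have stabilizer $P$. Restriction to $\Phi_P$ is a bijection from the chambers $D$ with $FD=D$ to the chambers of $P$.
\item[(F4)] The Tits cone is convex, and its interior consists of its points with finite stabilizer. If $W$ is finite, it is the whole dual space, which we identify with $V$.
\end{itemize}

A parabolic subgroup $P$ is \emph{$x$-stable} if $x\in\hW$ normalizes it. In this case $x$ permutes the chambers of $P$, so it acts on $\Phi_P$ and $V_P$ as an element of $\widehat P$.

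\subsection{Representations and characters}

The \emph{$W_J$-coinvariants} of a $W$-module $M$ form the quotient $M_J=M/\sum_{s\in J}(1-s)M$. Induction is denoted by $\uparrow$ and always means tensoring with $\CC W$.

Let $C$ be the class of $c$ and let $\varphi:Z(c)\to\CC^\times$ be a linear character. For each $x\in C$ choose $g\in W$ with $x=gcg^{-1}$ and set $v_x=g\otimes1$. We call $(v_x)_{x\in C}$ the \emph{monomial basis} of $\varphi\!\uparrow^W$; it is well defined up to rescaling. An element $w\in W$ maps $v_x$ to a multiple of $v_{wxw^{-1}}$, and $Z(x)$ acts on $v_x$ by a conjugate $\varphi_x$ of $\varphi$.

For finite $W$, the \emph{descent characters} of Solomon~\cite{Sol68} are
\begin{equation}\label{eq:sigma}
\sigma_J=\sum_{K\subseteq J}(-1)^{|J\sm K|}\ 1\!\uparrow_{W_{S\sm K}}^W\qquad(J\subseteq S).
\end{equation}

A \emph{$W$-graph} \cite{KL79} has vertices $b$ labeled by subsets $I(b)\subseteq S$, and defines a module for the Iwahori--Hecke algebra with basis $(v_b)$. We need two facts about its specialization $M$ at $q=1$. First,
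\begin{equation}\label{eq:Wgraph}
(1-s)M=\operatorname{span}\{v_b:\ s\in I(b)\}\qquad(s\in S).
\end{equation}
Second, if $W$ is finite, then every irreducible $W$-module arises in this way; see \cite{Gyo84} and \cite[Section~2.7]{GJ11}, whose definition of $W$-graph we follow.

\section{Main results: Fine sets and conjugacy classes}
\label{sec:main}

Let $\bB$ be a set equipped with a map $\Des:\bB\to2^S$. For $J\subseteq S$ we write
\[
\bB^J=\{b\in\bB:\ \Des(b)\cap J=\varnothing\}.
\]

\subsection{The symmetric group}

Let $W=\Sym_n$ and identify $S$ with $\{1,\dots,n-1\}$. By \cite[Theorem~3.2]{AAER}, the set $\bB$ is fine for a character $\chi$, in the sense of \cite{AR15}, exactly when the Frobenius characteristic $\ch(\chi)$ is the sum of the fundamental quasisymmetric functions $F_{n,\Des(b)}$ over $b\in\bB$. Comparing coefficients of monomials turns this condition into
\begin{equation}\label{eq:count}
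|\bB^J|=\langle\chi,\,1\!\uparrow_{W_J}^W\rangle\qquad(J\subseteq S).
\end{equation}
The right-hand side is $\dim M_J$, where $M$ affords $\chi$.

The centralizer of $c\in\Sym_n$ is a product of wreath products $\ZZ_a\wr\Sym_{m_a}$. Let $\omega_c$ be its linear character which sends each $a$-cycle of $c$ to $\exp(2\pi i/a)$ and is trivial on the groups $\Sym_{m_a}$.

\begin{theorem}[\cite{GR93}]\label{thm:GR}
The conjugacy class of $c\in\Sym_n$ is fine for the higher Lie character $\omega_c\!\uparrow^{\Sym_n}$.
\end{theorem}

\subsection{Arbitrary Coxeter groups}

The following form of \eqref{eq:count} remains meaningful when $W$ and $\bB$ are infinite.

\begin{definition}\label{def:fine}
A basis $(v_b)_{b\in\bB}$ of a $W$-module $M$ is \emph{fine} if, for every $J\subseteq S$, the images of the vectors $v_b$ with $b\in\bB^J$ form a basis of $M_J$. The set $\bB$ is \emph{fine} for $M$ (or for its character) if such a basis exists.
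\end{definition}

By \eqref{eq:Wgraph}, the vertex set of any $W$-graph, and in particular any one-sided Kazhdan--Lusztig cell with its usual labels, is fine. For conjugacy classes we need one more definition.

\begin{definition}\label{def:adm}
An element $c\in\hW$ is \emph{split} on a parabolic subgroup $Q$ if it normalizes $Q$ and fixes a chamber of $Q$. A linear character $\varphi$ of $Z(c)$ is \emph{admissible} if, for every $c$-stable parabolic subgroup $Q$,
\[
\varphi\text{ is trivial on }Z_Q(c)\quad\Longleftrightarrow\quad c\text{ is split on }Q.
\]
\end{definition}

Every element is split on the trivial subgroup. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $C$ be the class of $c\in\hW$.
\begin{itemize}
\item[(a)] The centralizer $Z(c)$ has an admissible character.
\item[(b)] A linear character $\varphi$ of $Z(c)$ is admissible if and only if the monomial basis $(v_x)_{x\in C}$ of $\varphi\!\uparrow^W$ is fine.
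\end{itemize}
In particular, every class is fine for a representation induced from a linear character of a centralizer.
\end{theorem}

For finite groups, fineness has the following equivalent forms.

\begin{proposition}\label{prop:finite}
Let $W$ be finite and let $M$ be a $W$-module with character $\chi$. The following are equivalent:
\begin{itemize}
\item[(i)] $\bB$ is fine for $M$.
\item[(ii)] $|\{b\in\bB:\Des(b)=J\}|=\langle\chi,\sigma_J\rangle$ for every $J\subseteq S$.
\item[(iii)] $\bB$, with labels $\Des(b)$, is the vertex set of a $W$-graph whose module specializes to $M$.
\end{itemize}
\end{proposition}

Suppose that the diagram of $J\subseteq S$ is a disjoint union of paths of type $A$, and orient each path. For $K\subseteq S$, set $\wt_J(K)=(-1)^{|K\cap J|}$ if $K$ meets every path in an initial segment, possibly empty, and set $\wt_J(K)=0$ otherwise.

\begin{corollary}\label{cor:main}
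Let $W$ be finite, let $C$ be the class of $c$, and let $\psi_C=\varphi\!\uparrow^W$ for an admissible character $\varphi$ of $Z(c)$.
\begin{itemize}
\item[(a)] For every $J\subseteq S$,
\begin{equation}\label{eq:main}
|\{x\in C:\Des(x)=J\}|\ =\ \langle\psi_C,\sigma_J\rangle\ =\ \frac1{|Z(c)|}\sum_{z\in Z(c)}\varphi(z)\,\sigma_J(z).
\end{equation}
\item[(b)] There is a $W$-graph with vertex set $C$ and labels $\Des(x)$ which affords $\psi_C$ at $q=1$.
\item[(c)] If all components of $J$ have type $A$ and $c_J$ is the product of the elements of $J$, then $\psi_C(c_J)=\sum_{x\in C}\wt_J(\Des(x))$.
\end{itemize}
\end{corollary}

\section{Proofs}
\label{sec:proof}

Part (b) of Theorem~\ref{thm:main} is proved in Section~\ref{subsec:std}, and part (a) in Sections~\ref{subsec:atoms}--\ref{subsec:char}. The statements about finite groups are deduced at the end.

\subsection{Standardization}
\label{subsec:std}

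For $x\in\hW$ and $J\subseteq S$, let
\[
P_J(x)=\bigcap_{n\in\ZZ}x^nW_Jx^{-n}
\]
be the largest subgroup of $W_J$ normalized by $x$. It contains $Z_{W_J}(x)$, so
\begin{equation}\label{eq:cent}
Z_{W_J}(x)=Z_{P_J(x)}(x).
\end{equation}
The next proposition is essentially part of the theory of partial conjugation of B\'edard~\cite{Bed85} and He~\cite{He07}. We include a proof modeled on the lexicographic standardization of necklaces in~\cite{GR93}.

\begin{proposition}\label{prop:std}
The subgroup $P_J(x)$ is parabolic. The orbit $\{u^{-1}xu:u\in W_J\}$ contains exactly one element with no descent in $J$ if $x$ is split on $P_J(x)$, and none otherwise.
\end{proposition}

\begin{proof}
Let $D_0$ be the chamber which is positive on $\Phi^+$, and let $F$ be the face which vanishes on $\Phi_J$ and agrees with $D_0$ elsewhere. The stabilizers of the faces $F(x^{-1}F)\cdots(x^{-n}F)$ form a decreasing sequence of parabolic subgroups. Hence these faces are eventually equal to a face $G$. The value $G(\alpha)$ is the first nonzero term of $F(\alpha),F(x\alpha),F(x^2\alpha),\dots$, if there is one. The stabilizer $P=\bigcap_{n\ge0}x^{-n}W_Jx^n$ of $G$ contains $xPx^{-1}$, which has the same rank. So the two are equal, and $P=P_J(x)$.

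Call a chamber $D$ \emph{adapted} if $D=F(x^{-1}D)$. This means that $FD=D$ and that $D(\alpha)=D(x\alpha)$ for all $\alpha\in\Phi_J$. The chambers with $FD=D$ are the $uD_0$ with $u\in W_J$. Such a chamber is adapted exactly when $u^{-1}xu$ preserves the signs of all roots in $\Phi_J$, that is, when $u^{-1}xu$ has no descent in $J$.

Iterating the defining equation shows that an adapted chamber $D$ satisfies $GD=D$. Its restriction to $\Phi_P\subseteq\Phi_J$ is fixed by $x$. Conversely, these two conditions imply that $D$ is adapted, because $G=F(x^{-1}G)$. By (F3), adapted chambers correspond bijectively to the chambers of $P$ fixed by $x$.

It remains to prove uniqueness. If $uD_0$ and $u'D_0$ are adapted, then $u'=pu$ with $p\in P$. The element $p$ carries one $x$-fixed chamber of $P$ to another, and $xpx^{-1}\in P$ does the same. Thus $p$ commutes with $x$, and $u'^{-1}xu'=u^{-1}xu$.
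\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
As a $W_J$-module, $\varphi\!\uparrow^W$ is a direct sum over the $W_J$-orbits in $C$. Consider the summand for the orbit of $x$. If $\varphi_x$ is nontrivial on $Z_{W_J}(x)$, its coinvariants vanish. Otherwise they form a line, spanned by the image of $v_y$ for any $y$ in the orbit. By Proposition~\ref{prop:std} and \eqref{eq:cent}, the monomial basis is therefore fine if and only if, for all $x\in C$ and $J\subseteq S$,
\[
\varphi_x\text{ is trivial on }Z_{P_J(x)}(x)\quad\Longleftrightarrow\quad x\text{ is split on }P_J(x).
\]
This holds if $\varphi$ is admissible, since admissibility is preserved by conjugation. Conversely, if $Q=gW_Jg^{-1}$ is $c$-stable, then $x=g^{-1}cg$ has $P_J(x)=W_J$, and the displayed condition is the one required for $Q$.
\end{proof}

\subsection{Atoms}
\label{subsec:atoms}

\begin{lemma}\label{lem:split}
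Let $P$ and $Q$ be parabolic subgroups and let $x\in\hW$.
\begin{itemize}
\item[(a)] If $x$ is split on $Q$ and $P\subseteq Q$ is $x$-stable, then $x$ is split on $P$.
\item[(b)] If $x$ normalizes $Q$, fixes a face of $Q$ with stabilizer $P$, and is split on $P$, then $x$ is split on $Q$.
\item[(c)] If $P\cap Q=\{e\}$ and $z\in Q$ normalizes $P$, then $z$ is split on $P$.
\item[(d)] If $P$ is finite and nontrivial and $x$ is split on $P$, then $x$ fixes a nonzero vector of $V_P$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), restrict a fixed chamber. For (b), apply (F3) in $Q$. For (c), take a face $F$ with stabilizer $Q$. It vanishes nowhere on $\Phi_P$, so it agrees there with the chamber $FD$, for any chamber $D$. Its restriction is thus a chamber of $P$, and $z$ fixes it. For (d), add up the roots on which a fixed chamber is positive.
\end{proof}

From now until the end of the proof of Theorem~\ref{thm:main}, fix $c\in\hW$.

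\begin{definition}
An \emph{atom} of $c$ is a minimal member of the family of finite $c$-stable parabolic subgroups on which $c$ is not split.
\end{definition}

\begin{lemma}\label{lem:atoms}
\
\begin{itemize}
\item[(a)] If $P$ is an atom, then $c$ fixes no nonzero vector of $V_P$, and the only $c$-stable parabolic subgroups of $P$ are $\{e\}$ and $P$.
\item[(b)] Distinct atoms intersect trivially, and there are at most $\ell(c)$ atoms.
\item[(c)] Let $Q$ be a $c$-stable parabolic subgroup on which $c$ is not split. If $c$ acts on $\Phi_Q$ with finite order, then $Q$ contains an atom.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The stabilizer in $P$ of a nonzero fixed vector would be a proper $c$-stable parabolic subgroup. By minimality $c$ would be split on it, hence on $P$ by Lemma~\ref{lem:split} (b). So there is no such vector. Lemma~\ref{lem:split} (d) now shows that $c$ is split on no nontrivial parabolic subgroup of $P$, and the second claim follows from minimality.

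(b) The first claim follows from (a). Since $c$ is not split on an atom $P$, it makes some positive root of $\Phi_P$ negative. The sets $\Phi_P$ are disjoint, which gives the bound.

(c) Average an interior point of the Tits cone of $Q$ over its finite $\langle c\rangle$-orbit. By (F4), the result is a $c$-fixed point whose stabilizer in $Q$ is finite. By Lemma~\ref{lem:split} (b), $c$ is not split on this stabilizer, which therefore contains an atom.
\end{proof}

The following lemma is the heart of the construction.

\begin{lemma}\label{lem:local}
Let $P$ be an atom, and let $\Gamma$ be the group of elements of $\widehat P$ which commute with the action of $c$ on $V_P$. There is a linear character $\eta_P$ of $\Gamma$ which is nontrivial on $Z_P(c)$ and takes the value $1$ at every element of $\Gamma$ which is split on $P$.
\end{lemma}

\begin{proof}
In this proof we identify $c$ with its restriction to $V_P$, so that $c\in\Gamma$, and we write $Z=Z_P(c)$.

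Let $v\in V_P\otimes\CC$ be an eigenvector of $c$. Its stabilizer in $P$ is the intersection of the stabilizers of its real and imaginary parts. It is thus a proper $c$-stable parabolic subgroup, and is trivial by Lemma~\ref{lem:atoms} (a). In particular, no eigenvector lies on a reflecting hyperplane, so all eigenspaces of $c$ are lines. It follows that $\Gamma$ is diagonalizable, hence abelian, and that $Z$ acts faithfully on each of these lines. Therefore:
\begin{equation}\label{eq:free}
Z\text{ is cyclic, and no element of }Z\sm\{e\}\text{ has the eigenvalue }1.
\end{equation}

We claim that the index $t=[\Gamma:\langle c\rangle]$ satisfies
\begin{equation}\label{eq:index}
t<|Z|.
\end{equation}
By Lemma~\ref{lem:atoms} (a), $c$ permutes the irreducible components of $P$ transitively. Let $m$ be their number, let $P_0$ be one of them, and let $r$ be its rank. The eigenvalues of $c$, with multiplicity, are all the $m$th roots of the eigenvalues of $c^m$ on $V_{P_0}$. The former are distinct and different from $1$, so the same is true of the latter. Hence $c^m$ has order at least $r+1$.

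Let $\Gamma_0$ be the normalizer of $P_0$ in $\Gamma$. Then $Z\subseteq\Gamma_0$, $\Gamma=\langle c\rangle\Gamma_0$ and $\langle c\rangle\cap\Gamma_0=\langle c^m\rangle$, so $t\le|\Gamma_0|/(r+1)$. An element of $\Gamma_0$ which acts on $V_{P_0}$ as an element of $P_0$ lies in $P$, because it commutes with $c$. Thus $\Gamma_0/Z$ is an abelian group of automorphisms of the diagram of $P_0$. This diagram is connected and of finite type. It has one automorphism if $r=1$, its automorphism group is $\Sym_3$ in type $D_4$, and it has at most two automorphisms otherwise. In all cases $|\Gamma_0|\le r|Z|$, and \eqref{eq:index} follows.

The map $z\mapsto z^t$ is a homomorphism from $\Gamma$ to $\langle c\rangle$. By \eqref{eq:free} and \eqref{eq:index}, the image of $Z$ is nontrivial. Let $p$ be a prime dividing the order of this image. Then the unique subgroup of order $p$ of $\langle c\rangle$ lies in $Z$. Choose a linear character $\lambda$ of $\langle c\rangle$ whose kernel consists of the elements of order prime to $p$, and define
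\[
\eta_P(z)=\lambda(z^t).
\]
This character is nontrivial on $Z$. If $\eta_P(z)\neq1$, then $p$ divides the order of $z^t$, so some power of $z$ lies in $Z\sm\{e\}$. By \eqref{eq:free}, $z$ fixes no nonzero vector. By Lemma~\ref{lem:split} (d), it is not split on $P$.
\end{proof}

The group $Z(c)$ permutes the finitely many atoms by conjugation. Choose a representative $P$ of each orbit. Its normalizer in $Z(c)$ has finite index, and $\eta_P$ defines a linear character of this normalizer. Composing with the transfer gives a linear character $\widetilde\eta_P$ of $Z(c)$. By the usual evaluation formula \cite[Chapter~5]{Isa08},
\begin{equation}\label{eq:transfer}
\widetilde\eta_P(z)=\prod_i\eta_P(g_i^{-1}z^{n_i}g_i).
\end{equation}
Here $i$ runs over the cycles of $z$ on the orbit of $P$, the $i$th cycle has length $n_i$, and $g_i\in Z(c)$ is chosen so that this cycle contains $g_iPg_i^{-1}$. Let $\eta$ be the product of the characters $\widetilde\eta_P$ over all orbits. Its values are roots of unity.

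\begin{proposition}\label{prop:eta}
Let $Q$ be a $c$-stable parabolic subgroup. Then $\eta$ is nontrivial on $Z_Q(c)$ if and only if $Q$ contains an atom.
\end{proposition}

\begin{proof}
Let $z\in Z_Q(c)$. An atom $g_iPg_i^{-1}$ which is not contained in $Q$ meets $Q$ trivially, by Lemma~\ref{lem:atoms} (a). By Lemma~\ref{lem:split} (c), $z^{n_i}$ is split on it, so the corresponding factor in \eqref{eq:transfer} is $1$. Thus only atoms contained in $Q$ contribute to $\eta(z)$, which proves one direction.

For the other we may assume that $Q=gPg^{-1}$ is itself an atom, with $P$ a chosen representative and $g\in Z(c)$. Then $\eta(z)=\eta_P(g^{-1}zg)$ for all $z\in Z_Q(c)$, and this character is nontrivial.
\end{proof}

\subsection{The translation number}

This subsection is needed only when $W$ is infinite. Choose a chamber $D$ and let
\[
E=\{\alpha\in\Phi:\ D(c^n\alpha)=1\text{ and }D(c^{-n}\alpha)=-1\text{ for all large }n\}.
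\]
Up to sign, these are the odd roots of Krammer~\cite{Kra09}. The set $E$ is a union of infinite $\langle c\rangle$-orbits. By (F1) it does not depend on $D$, so $Z(c)$ preserves it. Each orbit in $E$ contains a root on which $D$ and $cD$ differ, so there are finitely many such orbits.

For chambers $D$ and $D'$, the sum
\[
\delta(D,D')=\frac12\sum_{\alpha\in E}\bigl(D(\alpha)-D'(\alpha)\bigr)
\]
has finitely many nonzero terms and is an integer. We have $\delta(D,D')+\delta(D',D'')=\delta(D,D'')$, and $\delta(zD,zD')=\delta(D,D')$ for $z\in Z(c)$. Consequently
\[
\tau(z):=\delta(D,zD)
\]
is independent of $D$ and defines a homomorphism $\tau:Z(c)\to\ZZ$.

\begin{proposition}\label{prop:tau}
Let $Q$ be a $c$-stable parabolic subgroup. If $c$ acts on $\Phi_Q$ with finite order, then $\tau$ vanishes on $Z_Q(c)$. Otherwise $\tau(z)>0$ for some element $z$ of the center of $Z_Q(c)$.
\end{proposition}

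\begin{proof}
Take a face $F$ with stabilizer $Q$ and a chamber $D$ with $FD=D$. For $z\in Z_Q(c)$, the chambers $D$ and $zD$ agree outside $\Phi_Q$, so
\begin{equation}\label{eq:tau}
\tau(z)=\frac12\sum_{\alpha\in E\cap\Phi_Q}\bigl(D(\alpha)-D(z^{-1}\alpha)\bigr).
\end{equation}
If $c$ has finite order on $\Phi_Q$, then $E\cap\Phi_Q$ is empty, and the first claim follows.

Conversely, suppose that $E\cap\Phi_Q$ is empty. Since $D$ and $cD$ differ on finitely many roots, $D$ is constant on all but finitely many $\langle c\rangle$-orbits in $\Phi_Q$, and it changes sign finitely often along each. On an infinite orbit its values at the two ends agree, as otherwise this orbit or its negative would lie in $E$. So $D$ agrees with a $c$-invariant function on all but finitely many roots of $\Phi_Q$. Therefore the number of roots of $\Phi_Q$ on which $D$ and $c^nD$ differ is bounded independently of $n$. By (F1) for $Q$, some positive power of $c$ fixes a chamber of $Q$. This power permutes the simple roots of that chamber, so $c$ has finite order on $\Phi_Q$.

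Now assume that $c$ has infinite order on $\Phi_Q$, so that $E\cap\Phi_Q\ne\varnothing$. Since $\widehat Q/Q$ is finite, there are $k\geq1$ and $z\in Q$ such that $z$ and $c^k$ agree on $\Phi_Q$. The group $Q$ acts faithfully on $\Phi_Q$, so $z$ commutes with $c$ and with every element of $Z_Q(c)$. On each orbit in $E\cap\Phi_Q$ the sum in \eqref{eq:tau} telescopes and contributes $k$. Hence $\tau(z)>0$.
\end{proof}

\subsection{The admissible character}
\label{subsec:char}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
Choose $\xi\in\CC^\times$ which is not a root of unity and define
\begin{equation}\label{eq:phi}
\varphi(z)=\eta(z)\,\xi^{\tau(z)}\qquad(z\in Z(c)).
\end{equation}
Since $\eta(z)$ is a root of unity, $\varphi(z)=1$ holds exactly when $\eta(z)=1$ and $\tau(z)=0$. Let $Q$ be a $c$-stable parabolic subgroup. By Propositions~\ref{prop:eta} and~\ref{prop:tau}, $\varphi$ is trivial on $Z_Q(c)$ if and only if $Q$ contains no atom and $c$ has finite order on $\Phi_Q$.

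These two conditions imply that $c$ is split on $Q$, by Lemma~\ref{lem:atoms} (c). Conversely, if $c$ is split on $Q$, then it permutes a set of simple roots of $Q$ and so has finite order on $\Phi_Q$. Moreover $Q$ contains no atom, by Lemma~\ref{lem:split} (a). Thus $\varphi$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Condition (i) implies \eqref{eq:count}, which is equivalent to (ii) by \eqref{eq:sigma} and inclusion--exclusion. Condition (iii) implies (i) by \eqref{eq:Wgraph}. Finally, assume (ii). A disjoint union of $W$-graphs for the irreducible constituents of $M$ is a $W$-graph for $M$. By the implications already proved, its vertex set satisfies (ii) as well. So there is a bijection from this vertex set to $\bB$ which preserves labels, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (a) and (b) follow from Theorem~\ref{thm:main}, Proposition~\ref{prop:finite} and Frobenius reciprocity. For (c), note that $C$, with the map $x\mapsto\Des(x)\cap J$, is fine for the restriction of $\psi_C$ to $W_J$. This group is a product of symmetric groups, and each of its irreducible characters has a fine set consisting of tuples of standard Young tableaux. By Proposition~\ref{prop:finite} (ii) and linearity, it suffices to verify the formula for these sets. There it is a product of instances of Roichman's rule~\cite{Roi97}, as stated in \cite[Section~2.3]{AAER}.
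\end{proof}

\section{Involutions and $k$-roots}
\label{sec:roots}

We first check that the construction recovers the known characters for involutions.

\begin{example}
Suppose that $c^2=e$. On the span of an atom, $c$ acts as $-1$ and has one-dimensional eigenspaces. So the atoms are the rank one subgroups whose roots $\alpha$ satisfy $c\alpha=-\alpha$, and $\eta_P$ is the sign character. Since $\tau=0$, formula \eqref{eq:phi} becomes
\[
\varphi(z)=(-1)^{|\{\alpha\in\Phi^+:\ c\alpha=-\alpha,\ z\alpha\in\Phi^-\}|}.
\]
This is the character introduced by Kottwitz~\cite{Kot00}.
\end{example}

Let $W$ be finite, let $k\ge1$, and let $r_k(w)$ be the number of $u\in W$ with $u^k=w$. For $\Sym_n$, Scharf~\cite{Sch91} showed that $r_k$ is a sum of higher Lie characters, and Roichman~\cite{Roi14} showed that the $k$-roots of the identity are fine for $r_k$. For $B_n$ and $D_n$, see \cite[Section~7.2]{AAER} and \cite{AHR}. In type $D_n$ with $n\geq4$ even, no choice of linear characters of centralizers makes Scharf's identity hold for all $k$ \cite[Section~1.2]{AHR}. The next theorem shows that, in all types, the identity does hold after pairing with descent characters.

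\begin{theorem}\label{thm:roots}
Let $W$ be finite. For all $k\ge1$ and $J\subseteq S$,
\[
\langle r_k,\sigma_J\rangle\ =\ |\{w\in W:\ w^k=e,\ \Des(w)=J\}|\ =\ \sum_C\,\langle\psi_C,\sigma_J\rangle,
\]
where $C$ ranges over the conjugacy classes of elements of order dividing $k$.
\end{theorem}

\begin{proof}
The second equality is \eqref{eq:main}. For the first, let $X=\{x\in W:x^k\in W_J\}$, so that $\langle r_k,1\!\uparrow_{W_J}^W\rangle=|X|/|W_J|$. By inclusion--exclusion it suffices to show that this is the number of $k$-roots of $e$ with no descent in $J$.

Let $x\in X$ and $P=P_J(x)$. By \eqref{eq:cent} we have $x^k\in P$, so $Px\subseteq X$. Every $y\in Px$ normalizes $P$, so $P\subseteq P_J(y)$. Then $x\in P_J(y)y$, and the reverse inclusion follows by symmetry. Thus $X$ is partitioned into cosets $Px$, on each of which $P_J$ is constant.

Each of the $|P|$ chambers of $P$ is fixed by exactly one element of $Px$. An element $y\in Px$ which is split on $P$ fixes exactly $|Z_P(y)|=|Z_{W_J}(y)|$ of them. Hence
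\[
|X|=\sum_y|Z_{W_J}(y)|,
\]
summed over the elements $y\in X$ which are split on $P_J(y)$. So $|X|/|W_J|$ is the number of $W_J$-orbits of such elements. For each of them, $y^k$ lies in $P_J(y)$ and fixes one of its chambers, so $y^k=e$. Proposition~\ref{prop:std} completes the proof.
\end{proof}

\section{Coinvariant algebra and regular elements}
\label{sec:reg}

In this section $W$ is finite. An element $c$ is \emph{regular}, for an eigenvalue $\zeta$, if its $\zeta$-eigenspace $V_\zeta\subseteq V\otimes\CC$ contains a vector lying on no reflecting hyperplane~\cite{Spr74}.

\begin{proposition}\label{prop:regular}
If $c$ is regular for $\zeta$ and fixes no nonzero vector of $V$, then $z\mapsto\det(z|_{V_\zeta})$ is an admissible character of $Z(c)$.
\end{proposition}

\begin{proof}
Let $Q$ be a nontrivial $c$-stable parabolic subgroup. By Lemma~\ref{lem:split} (d), $c$ is not split on $Q$, so $Q$ contains an atom $P$. A regular eigenvector has nonzero orthogonal projection to $V_P\otimes\CC$. By the proof of Lemma~\ref{lem:local}, $V_\zeta\cap(V_P\otimes\CC)$ is then a line on which the nontrivial group $Z_P(c)$ acts faithfully. This group fixes the orthogonal complement of the line in $V_\zeta$. So the determinant is nontrivial on $Z_P(c)\subseteq Z_Q(c)$.
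\end{proof}

Gessel and Reutenauer~\cite[Section~9]{GR93} counted the $n$-cycles with a given descent set by means of a congruence modulo $n$. Here is a version for all types.

\begin{corollary}\label{cor:cox}
Let $W$ be finite and irreducible, with Coxeter number $h$. The descent set is equidistributed over the conjugacy class of Coxeter elements and over $\{w\in W:\ell(w)\equiv1\pmod h\}$.
\end{corollary}

\begin{proof}
Let $R=\bigoplus_iR_i$ be the coinvariant algebra of $W$. The Hilbert series of its $W_J$-invariants is the quotient of the length generating functions of $W$ and $W_J$. This quotient is the length generating function of the elements with no descent in $J$. Hence the elements of length $i$ form a fine set for $R_i$.

A Coxeter element $c$ is regular for $\exp(\pm2\pi i/h)$, fixes no nonzero vector, and has centralizer $\langle c\rangle$ of order $h$. By Springer's theorem \cite[Proposition~4.5]{Spr74}, the sum of the $R_i$ with $i\equiv1\pmod h$ is induced from the character of $\langle c\rangle$ on one of these two eigenlines. That character is admissible by Proposition~\ref{prop:regular}. So both sets are fine for the same module.
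\end{proof}

\begin{example}
In type $E_8$ the eigenvalues of a Coxeter element are the primitive $30$th roots of unity. Its nonidentity powers $z$ therefore lie in no proper parabolic subgroup, and \eqref{eq:sigma} gives $\sigma_J(z)=(-1)^{|J|}$. Let $d_J$ be the number of elements of $W$ with descent set $J$. By \eqref{eq:main}, exactly
\[
\frac{d_J-(-1)^{|J|}}{30}
\]
of them are conjugate to a Coxeter element. If $S\sm J$ has type $E_7$, for instance, then $d_J=239$ and this number is $8$.
\end{example}

\section{Classical Weyl groups}
\label{sec:classical}

View $B_n$ as the group of signed permutations, so that $D_n\subset B_n\subseteq\widehat D_n$ for $n\geq2$. The centralizer of $c$ in $B_n$ is
\[
\prod_{a\ge1}\bigl((\ZZ_a\times\ZZ_2)\wr\Sym_{m_a^+}\bigr)\times\bigl(\ZZ_{2a}\wr\Sym_{m_a^-}\bigr),
\]
where $m_a^+$ and $m_a^-$ count the positive and negative cycles of length $a$. The groups $\ZZ_a$ and $\ZZ_{2a}$ are generated by the cycles of $c$, and $\ZZ_2$ is generated by $-1$ on the support of a positive cycle. Define a linear character $\varphi^B$ of this centralizer as follows:
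\begin{itemize}
\item a positive $a$-cycle is sent to $\exp(2\pi i/a)$, and $-1$ on its support to $(-1)^{a-1}$;
\item a negative $a$-cycle is sent to $\exp(\pi i/a)$;
\item the restriction to $\Sym_{m_a^+}$ is trivial, and that to $\Sym_{m_a^-}$ is the sign.
\end{itemize}
Define $\varphi^D$ in the same way, except that negative $1$-cycles are sent to $1$.

\begin{proposition}\label{prop:BD}
For every $c\in B_n$, the character $\varphi^B$ is admissible for $B_n$, and the restriction of $\varphi^D$ to $Z_{D_n}(c)$ is admissible for $D_n$.
\end{proposition}

\begin{proof}
Let $Q$ be a $c$-stable parabolic subgroup. It is the product of a group $B_b$ or $D_b$, acting on the coordinates which vanish on its fixed space, and of symmetric groups acting on blocks of signed letters. The element $c$ normalizes the first factor and permutes the blocks up to sign. Splitting, and triviality on $Z_Q(c)$, can both be tested separately on the first factor and on each orbit of blocks.

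Consider an orbit of $m$ blocks of size $b$. On one of them $c^m$ acts as $\varepsilon\pi$, with $\varepsilon=\pm1$ and $\pi\in\Sym_b$. The corresponding factor of $Z_Q(c)$ is isomorphic to the centralizer of $\pi$ in $\Sym_b$. An $l$-cycle of $\pi$ corresponds to a cycle $\gamma$ of $c$ of length $ml$ and sign $\varepsilon^l$. As an element of $Z_Q(c)$, this $l$-cycle acts as $\varepsilon\gamma^m$ on the support of $\gamma$. The value of either character on it is
\[
\begin{cases}
\exp(2\pi i/l),&\text{if }\varepsilon=1;\\
-\exp(2\pi i/l),&\text{if }\varepsilon=-1\text{ and $l$ is even};\\
-\exp(\pi i/l),&\text{if }\varepsilon=-1\text{ and $l$ is odd}.
\end{cases}
\]
The value on an involution which exchanges two $l$-cycles is $\varepsilon^l$. So for $\varepsilon=1$ the character is trivial on this factor exactly when $\pi$ is the identity, that is, when $\pi$ preserves a linear order. For $\varepsilon=-1$ it is trivial exactly when $\pi^2=e$ and $\pi$ has at most one fixed point, that is, when $\pi$ reverses a linear order. In both cases this is the condition for $c$ to be split.

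On a factor $B_b$, the element $c$ is split only if it acts as the identity, and then $\varphi^B$ is trivial on $B_b$. Otherwise $\varphi^B$ is nontrivial on some cycle of $c$ in $B_b$. On a factor $D_b$, the element $c$ is split exactly when it acts as the identity or as a single sign change, and then $\varphi^D$ is trivial on its centralizer. Otherwise $c$ has there a positive cycle of length at least two, a negative cycle of length at least two, or two negative $1$-cycles. Then $\varphi^D$ is nontrivial on that cycle, on its square, or on the transposition exchanging the two, respectively. Each of these elements lies in $D_b$.
\end{proof}

The case $\varepsilon=1$ of this argument shows that $\omega_c$ is admissible for $\Sym_n$. Thus Theorem~\ref{thm:GR} is a special case of Theorem~\ref{thm:main}. For $B_n$, the corresponding enumeration by necklaces is due to Reiner~\cite{Rei93}. Note that \cite{AAER, Poi98} order the signed letters differently from the Coxeter convention used here, and so arrive at different characters.

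\section{Infinite groups}
\label{sec:inf}

The factor $\xi^\tau$ in \eqref{eq:phi} cannot be omitted.

\begin{example}
Let $W=\langle s,t\rangle$ be the infinite dihedral group and let $c=st$. Then $C=\{st,ts\}$, $Z(c)=\langle c\rangle$, and $c$ has no atoms. Both elements of $C$ have a descent, so the $W$-coinvariants of $\varphi\!\uparrow^W$ must vanish. This happens exactly when $\varphi(c)\ne1$.
\end{example}

When $C$ is infinite, Theorem~\ref{thm:main} still yields finite counts, because it is compatible with length. Let $M=\varphi\!\uparrow^W$ with $\varphi$ admissible.

\begin{proposition}\label{prop:length}
For all $J\subseteq S$ and $N\ge0$, the number of $x\in C^J$ with $\ell(x)\le N$ is the dimension of the image of $\operatorname{span}\{v_x:\ell(x)\le N\}$ in $M_J$.
\end{proposition}

\begin{proof}
By the proof of Theorem~\ref{thm:main} (b), it suffices to know that an element of $C^J$ has minimal length in its $W_J$-orbit (compare~\cite{He07}). Use the notation of the proof of Proposition~\ref{prop:std}. If $D=uD_0$ with $u\in W_J$, then $2\ell(u^{-1}xu)$ counts the roots $\alpha$ with $D(\alpha)\ne D(x\alpha)$.

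For $\beta\notin\Phi_J$, let $n\ge1$ be least with $x^n\beta\notin\Phi_J$. Such an $n$ exists, since otherwise $x\beta$, and hence $\beta$, would lie in $\Phi_P$. The strings $\{\beta,x\beta,\dots,x^{n-1}\beta\}$ are pairwise disjoint. Each string with $F(\beta)\ne F(x^n\beta)$ contains at least one root which is counted. If $D$ is adapted, then each such string contains exactly one, and no other roots are counted.
\end{proof}

The coinvariants also account for all of the homology.

\begin{proposition}\label{prop:homology}
We have $H_i(W_J;M)=0$ for all $J\subseteq S$ and $i>0$.
\end{proposition}

\begin{proof}
By Shapiro's lemma and \eqref{eq:cent}, it suffices to show that $H_i(Z_Q(c);\varphi)=0$ for all $i>0$ and all $c$-stable parabolic subgroups $Q$, where $\varphi$ is given by \eqref{eq:phi}; we take this choice of $\varphi$ in the present proposition. If $c$ is split on $Q$, then $\varphi$ is trivial on $Z_Q(c)$, which is the fixed subgroup of a diagram automorphism of $Q$. This subgroup is a finitely generated Coxeter group~\cite{Muh93}, hence rationally acyclic \cite[Chapter~15]{Dav08}.

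Suppose that $c$ is not split on $Q$. If $c$ has infinite order on $\Phi_Q$, then $\varphi$ is nontrivial on a central element of $Z_Q(c)$ by Proposition~\ref{prop:tau}, so all homology vanishes. Otherwise $Q$ contains an atom. The union of the groups $Z_P(c)$, over the atoms $P\subseteq Q$, is a finite set of elements of finite order which is stable under conjugation by $Z_Q(c)$. By Dietzmann's lemma \cite[Chapter~5]{Isa08} it generates a finite normal subgroup. Since $\varphi$ is nontrivial on this subgroup, all homology vanishes again.
\end{proof}

\section{Remarks}
\label{sec:rem}

Admissible characters are not unique. For a Coxeter element of $B_2$, all three nontrivial characters of the centralizer are admissible, and they induce two different characters of $B_2$. Descent sets cannot tell these apart. (For the same reason, Proposition~\ref{prop:homology} is asserted only for the character \eqref{eq:phi}.)

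Linear characters of centralizers also appear in a conjecture of Lehrer and Solomon~\cite{LS86} on the Orlik--Solomon algebra. Its refinement by Douglass, Pfeiffer and R\"ohrle~\cite{DPR14} includes a decomposition of the regular character. The present paper neither uses nor proves these statements. Summing \eqref{eq:main} over conjugacy classes shows only that $\sum_C\psi_C$ and the regular character have the same inner product with each $\sigma_J$.

\begin{problem}
For finite $W$, can admissible characters be chosen by a uniform rule so that $\sum_C\psi_C$ is the regular character?
\end{problem}

For exceptional groups we know of no analogue of the signed descent set of \cite{AAER}, and the question raised there about a flag-major index for these groups is not addressed here.

\begin{problem}
Refine the descent set of an arbitrary finite Coxeter group so that conjugacy classes remain fine and a fine set determines its character.
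\end{problem}

Finally, the $W$-graphs of Corollary~\ref{cor:main} (b) are not explicit, and their construction requires $W$ to be finite. For involutions, explicit Hecke modules exist for all Coxeter groups~\cite{Lus12, LV12}.

\begin{problem}
Deform the monomial representations of Theorem~\ref{thm:main} to explicit modules for the Iwahori--Hecke algebra of an arbitrary Coxeter group.
\end{problem}

\end{document}
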